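\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}
\title{Automorphisms of the basilica Thompson group and the one-sided shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olukoya describes the automorphisms of the generalised Thompson groups
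$T_{n,r}$ by bi-synchronizing transducers. That description gives no
generators and does not decide finite generation. In this article we settle
both matters for the subgroup $B_k$ of $T_{k+1,k}$ that preserves the lamination
of a rabbit Julia set. The group $B_2$ is the basilica Thompson group $T_B$ of
Belk and Forrest. We show that $\Aut(B_k)$ splits over $B_k$, and that
$\Out(B_k)$ is a finite split extension of an explicit group $\A_k$ of
automorphisms of a one-sided shift, whose alphabet is infinite and whose local
rules lie in Thompson's group $F$. We give generators for $\A_k$ and construct a
homomorphism from $\Out(B_k)$ onto a free abelian group of infinite rank. Thus
$\Aut(T_B)$ is not finitely generated, although $T_B$ is finitely generated and
virtually simple. Finally, we show that $\A_k$ is locally indicable and embeds
in $\Out(T_{k+1,r})$, and that $B_k$ has the $R_\infty$ property. Whether
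$\Out(T_{n,r})$ itself is finitely generated for $n\ge3$ is not decided here.
\end{abstract}

\section{Introduction}

Olukoya \cite{Ol}, adapting the work of Bleak, Cameron, Maissel, Navas and
Olukoya \cite{BCMNO} on $G_{n,r}$, proves that the automorphisms of the circle
group $T_{n,r}$ are the bi-synchronizing transducers that respect the cyclic
order. For Thompson's group $T$ the outer automorphism group has order two
\cite{Brin}. For $n\ge 3$ it contains a copy of $F$, by Brin and Guzm\'an
\cite{BG} when $r=n-1$ and by \cite{Ol} in general.

Transducers tell us which maps are automorphisms. They do not by themselves
provide generators of the automorphism group, or tell us whether finitely many
suffice. We answer these questions for a family of subgroups
$B_k\le T_{k+1,k}$, $k\ge2$. We have not been able to answer them for $T_{n,r}$
itself (Question~\ref{Q:Tnr}).

The first member of the family is the basilica Thompson group $T_B=B_2$. It was
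introduced by Belk and Forrest \cite{BF}, who proved that it is finitely
generated and virtually simple. It is not finitely presented \cite{WZ}. To our
knowledge its automorphism group has not been determined before.

The answer involves a group $\A_k$, defined in Section~\ref{S:A}. An element of
$\A_2$ rewrites a string of dyadic rationals from left to right. Each symbol is
moved by an element of $F$, which depends on a bounded number of the preceding
symbols, and almost all symbols erase the memory of what came before. Put
$U_k=\{\pm1\}\times(\Z/k\Z)^\times$. Our first result is the following.

\begin{Theorem}\label{T:structure}
For every $k\ge2$ we have $\Aut(B_k)\cong B_k\rtimes(\A_k\rtimes U_k)$, and hence
$\Out(B_k)\cong\A_k\rtimes U_k$. In particular
$\Out(T_B)\cong\A_2\rtimes\Z/2\Z$.
\end{Theorem}

A \emph{simple} element of $\A_k$ applies one element of $F$ whenever a certain
finite automaton is in one chosen state, and otherwise does nothing.

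\begin{Theorem}\label{T:simple}
The group $\A_k$ is generated by its simple elements.
\end{Theorem}

We then turn to quotients, and obtain our main conclusion.

\begin{Theorem}\label{T:infinite}
The group $\Out(B_k)$ maps onto a free abelian group of countably infinite rank.
Consequently neither $\Aut(B_k)$ nor $\Out(B_k)$ is finitely generated.
\end{Theorem}

The group $T_B$ acts on the boundary of each bounded Fatou component of the
basilica through $T$, and $T$ has essentially no outer automorphisms. The
automorphisms counted by Theorem~\ref{T:infinite} come from the way in which the
components are attached to one another.

The last section collects some consequences.

\begin{Theorem}\label{T:further}
The group $\A_k$ is locally indicable, and it embeds in $\Out(T_{k+1,r})$ for
$1\le r\le k$. Every finite subgroup of $\Out(B_k)$ embeds in $U_k$. The group
$B_k$ has the $R_\infty$ property.
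\end{Theorem}

Several ideas are borrowed. The action of $T_B$ on a tree is discussed by Neretin
\cite{Ne}, and we describe it by local actions in the manner of \cite{BM,LB}.
Bi-synchronization comes from \cite{BCMNO,Ol}. Theorem~\ref{T:simple} is modelled
on the theorem of Boyle, Franks and Kitchens \cite{BFK} for one-sided shifts over
finite alphabets, and its induction follows the algorithm of Bleak, Cameron and
Olukoya \cite{BCO}. The first step of Lemma~\ref{L:rigid} is the familiar
rigidity of binary synchronizing automata, related to Hedlund's theorem that the
one-sided $2$-shift has only two automorphisms \cite{He,BCO}. The main new
ingredients are the rigidity of colourings under $F$ in Lemma~\ref{L:rigid}, and
the homomorphisms of Section~\ref{S:notfg}, which come from a renormalised
transfer operator.

\section{Some preliminaries and the groups $B_k$}

Maps act on the right, and ``almost all'' means ``all but finitely many''. We fix
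$k\ge2$ and put $I=\{1,\dots,k-1\}$, the nonzero elements of $\Z/k\Z$.

Let $D$ be the set of dyadic rationals in $(0,1)$ and let
$D_0=D\cup\{0\}\subset\mathbb{R}/\Z$. The group $T$ acts on $D_0$, and $F$ is the
stabiliser of $0$. We index the standard dyadic intervals by words over
$\{L,R\}$: the empty word gives $[0,1]$, and $[uL]$, $[uR]$ are the left and right
halves of $[u]$. We identify a word $u$ with the midpoint of $[u]$, so that
$D=\{L,R\}^*$. If $t\in T$ maps $[u]$ affinely onto $[u']$, then $(uy)t=u'y$ for
every word $y$. In particular, each $t\in T$ alters only a prefix of bounded
length of any word.

We use the following standard facts \cite{CFP}. The group $F$ is torsion-free.
The group $T$ is $2$-transitive on $D_0$. For nonempty words $u,u'$, some element
of $T$ maps $[u]$ affinely onto $[u']$. Each nonempty finite set $A\subset D_0$ is
permuted cyclically by an element of $T$ of order $|A|$: map each arc between
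consecutive points of $A$ to the next arc, taking the last map to be inverse to
the composite of the others. We also need two deeper results.

\begin{Theorem}\label{T:cited}
\begin{enumerate}
\item[(i)] \textup{(Brin \cite{Brin})} The group $\Out(T)$ has order two, and is
generated by conjugation by $x\mapsto-x$.
\item[(ii)] \textup{(see Farley \cite{Fa})} Every action of $T$ on a tree without
inversions fixes a vertex.
\end{enumerate}
\end{Theorem}

Distinct points of $D_0$ have distinct stabilisers in $T$, so $T$ has trivial
centraliser in $\operatorname{Sym}(D_0)$. By (i), its normaliser there is
$T\rtimes\langle x\mapsto-x\rangle$.

Let $X=\{L,R\}\sqcup I$. A \emph{syllable} is a word $a=ui$ with $u\in D$ and
$i\in I$, and its \emph{index} is $\iota(a)=i$. Let $\Sigma$ be the set of
syllables. The group $F$ acts on $\Sigma$ by $(ui)f=(uf)i$. The set $\Sigma^*$
consists of the words over $X$ that are empty or end in a letter of $I$. The
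length $|w|$ always counts letters of $X$, not syllables.

We define a rooted tree $\Tr$ with two kinds of vertices. The \emph{round}
vertices are the words $jw$ with $j\in\Z/k\Z$ and $w\in\Sigma^*$. The
\emph{pinch} vertices are the root $o$ and the pairs $(v,u)$ with $v$ round and
$u\in D$. The children of each vertex carry labels:
\begin{itemize}
\item the children of $o$ are the vertices $j\in\Z/k\Z$, with label $j$;
\item the children of a round vertex $v$ are the vertices $(v,u)$, with label $u$;
\item the children of $(v,u)$ are the vertices $vui$, $i\in I$, with label $i$.
\end{itemize}
At each vertex other than $o$, the parent has label $0$. Thus the neighbours of a
round vertex are labelled by $D_0$, and those of a pinch vertex by $\Z/k\Z$. The
\emph{local group} is $T$ at a round vertex, and is the group of translations of
$\Z/k\Z$ at a pinch vertex.

An automorphism $g$ of $\Tr$ preserves the two kinds of vertices. It maps the
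neighbours of $x$ to those of $xg$, and so induces a permutation $g_x$ of the
labels, its \emph{local action} at $x$. We have
\begin{equation}\label{E:cocycle}
(gh)_x=g_x\,h_{xg}.
\end{equation}

\begin{Definition}
An automorphism $g$ of $\Tr$ is \emph{admissible} if each $g_x$ lies in the local
group at $x$. The group $B=B_k$ consists of the admissible $g$ with $g_x=1$ for
almost all $x$.
\end{Definition}

\begin{Remark}
The round vertices represent the bounded Fatou components of a rabbit Julia set
in which $k$ components meet at each pinch point. For $k=2$, an arc pair diagram
in the sense of \cite{BF} prescribes elements of $T$ on finitely many components
and acts canonically on the others. Conversely, an element of $B_2$ has such a
diagram: include enough arcs to contain its nontrivial local actions and to
subdivide them into affine pieces. Hence $B_2=T_B$. In general, reading $X$ as an
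alphabet of $k+1$ letters exhibits $B_k$ as the subgroup of $T_{k+1,k}$ that
preserves the corresponding lamination. The proofs use only the definition above.
\end{Remark}

An \emph{ancestor} of $x$ is a vertex on the path from $x$ to $o$.

\begin{lemma}\label{L:extend}
Let $x,y$ be vertices of the same kind and let $t$ lie in their local group.
There is $g\in B$ with $xg=y$ and $g_x=t$, such that $g_z=1$ whenever $z$ is not
an ancestor of $x$ and $zg$ is not an ancestor of $y$.
\end{lemma}

\begin{proof}
Define $g_z$ by induction on the distance from $x$. Let $z\ne x$ and let $z'$ be
the neighbour of $z$ closer to $x$. The only constraint is that $g_z$ take the
label of $z'$ at $z$ to the label of $z'g$ at $zg$. If $z$ is not an ancestor of
$x$ and $zg$ is not an ancestor of $y$, both labels are $0$ and we take $g_z=1$.
In the finitely many other cases we use the transitivity of the local group.
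\end{proof}

In particular $B$ is transitive on the vertices of each kind, and $g\mapsto g_x$
maps $\Stab(x)$ onto the local group. Stabilisers are always taken in $B$.

\begin{lemma}\label{L:torsion}
A nontrivial element of $B$ of finite order fixes exactly one vertex. If this is
a pinch vertex, then the order divides $k$.
\end{lemma}

\begin{proof}
Such an element $g$ fixes some vertex. If it fixed two, some fixed vertex $x$
would have both a fixed neighbour and a moved neighbour. Then $g_x$ would be a
nontrivial element of finite order in the local group fixing a label, and there
is no such element. If $g$ fixes a pinch vertex, then $g^k$ fixes its neighbours
too, so $g^k=1$.
\end{proof}

\section{From the group to the tree}

Let $N$ be the normaliser of $B$ in $\Aut(\Tr)$. In this section we recover $\Tr$
from the abstract group $B$.

\begin{proposition}\label{P:spatial}
Conjugation gives an isomorphism $N\cong\Aut(B)$.
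\end{proposition}

\begin{proof}
Let $v_0$ be the round vertex $0$. Call the components of $\Tr\setminus\{v_0\}$
\emph{branches}; they are indexed by $D_0$. At each vertex other than $v_0$, the
neighbour closer to $v_0$ has label $0$. So any two branches are matched by a
unique label-preserving isomorphism. It follows that each $t\in T$ is the local
action at $v_0$ of an element of $B$ whose other local actions are trivial. These
elements form a subgroup $T_0\cong T$. The group $\Stab(v_0)$ is generated by
$T_0$ and by the elements supported on a single branch (compare
\cite[Section~6]{BF}).

Let $\varphi\in\Aut(B)$. By Theorem~\ref{T:cited}(ii), $T_0\varphi$ fixes a
vertex $w$. Since $T_0$ has elements of every finite order,
Lemma~\ref{L:torsion} shows that $w$ is round. It also shows that $w$ is the only
fixed vertex of each nontrivial torsion element of $T_0\varphi$. Therefore
$c\varphi$ fixes $w$ whenever $c$ commutes with a nontrivial torsion element of
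$T_0$.

Let $b$ be supported on the branch indexed by $a$. For a finite set
$A\subset D_0$, let $b_A$ be the product of the copies of $b$ on the branches
indexed by $A$. If $|A|\ge2$, then $b_A$ commutes with an element of $T_0$ of
order $|A|$, so $b_A\varphi$ fixes $w$. Choosing $A$ with $a\notin A$, we have
$b=b_{A\cup\{a\}}b_A^{-1}$, so $b\varphi$ fixes $w$. Hence
$\Stab(v_0)\varphi\le\Stab(w)$.

By transitivity, for each round vertex $v$ there is a round vertex $v\alpha$ with
$\Stab(v)\varphi\le\Stab(v\alpha)$. The same holds for $\varphi^{-1}$, and
$\Stab(v)$ fixes no vertex other than $v$. So $\alpha$ is a permutation of the
round vertices and $\Stab(v)\varphi=\Stab(v\alpha)$.

We claim that distinct round vertices $v,v'$ are at distance two if and only if
$\Stab(v)\cap\Stab(v')$ is a maximal subgroup of $\Stab(v)$. Let $v,x,v_1$ be the
first vertices of the path from $v$ to $v'$. An element that fixes $x$ and one of
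its neighbours fixes all of them. So
$H=\Stab(v)\cap\Stab(v_1)$ equals $\Stab(v)\cap\Stab(x)$. This is a maximal
subgroup of $\Stab(v)$, because $T$ is $2$-transitive on $D_0$. If $v'\ne v_1$,
then by Lemma~\ref{L:extend} some element fixes $v_1$ and $x$ but moves the next
vertex of the path. Hence $\Stab(v)\cap\Stab(v')$ is properly contained in $H$.
This proves the claim.

Thus $\alpha$ preserves the relation of being at distance two. The maximal
cliques of this relation are the sets of neighbours of pinch vertices, so
$\alpha$ extends to an automorphism of $\Tr$. Applying $\varphi$ to
$\Stab(vg)=g^{-1}\Stab(v)g$ gives $vg\alpha=(v\alpha)(g\varphi)$, that is,
$g\varphi=\alpha^{-1}g\alpha$. Finally, an automorphism of $\Tr$ that centralises
$B$ normalises each $\Stab(v)$, so it fixes each round vertex and is trivial.
\end{proof}

From now on we identify $\Aut(B)$ with $N$. For $\alpha\in\Aut(\Tr)$ and $g\in B$,
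equation \eqref{E:cocycle} gives
\begin{equation}\label{E:conj}
(\alpha^{-1}g\alpha)_{x\alpha}=\alpha_x^{-1}\,g_x\,\alpha_{xg}.
\end{equation}

For $(\eta,\mu)\in U_k$, consider the automorphism of $\Tr$ that fixes $o$, has
local action $x\mapsto\eta x$ at every round vertex, and has local action
$i\mapsto\mu i$ at every pinch vertex. By \eqref{E:conj} it normalises $B$. We
regard $U_k$ as a subgroup of $N$ in this way.

Let $P$ be the group of admissible automorphisms that fix $o$ and all its
neighbours. Such an automorphism $\alpha$ has trivial local actions at the pinch
vertices. It is given by an arbitrary family of elements $\alpha_v\in F$, one for
each round vertex, through the rule
\[
(va)\alpha=(v\alpha)(a\alpha_v)\qquad(a\in\Sigma).
\]

\begin{lemma}\label{L:reduce}
The admissible elements of $N$ form a normal subgroup $N^+$. We have
$N=N^+\rtimes U_k$ and $N^+=B\,(N\cap P)$.
\end{lemma}

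\begin{proof}
Let $\alpha\in N$. Taking $g\in\Stab(x)$ in \eqref{E:conj} shows that $\alpha_x$
normalises the local group. So $\alpha_x\in T\rtimes\{\pm1\}$ if $x$ is round, and
$\alpha_x$ is an affine permutation of $\Z/k\Z$ otherwise. Taking $g$ arbitrary
shows that the class of $\alpha_x$ modulo the local group depends only on the
kind of $x$. These two classes define a homomorphism $N\to U_k$ that is the
identity on $U_k$ and has kernel $N^+$.

If $\alpha\in N^+$, Lemma~\ref{L:extend} gives $g\in B$ with $og=o\alpha$ and
$g_o=\alpha_o$. Then $\alpha g^{-1}\in N\cap P$.
\end{proof}

\section{Automorphisms of $B_k$}

\begin{Definition}
An element $\alpha\in P$ is \emph{synchronizing at level $K$} if, for $|w|\ge K$,
the local action $\alpha_{jw}$ depends only on the last $K$ letters of $w$. It is
\emph{bi-synchronizing} if both $\alpha$ and $\alpha^{-1}$ are synchronizing at
some level.
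\end{Definition}

\begin{Theorem}\label{T:sync}
An element of $P$ lies in $N$ if and only if it is bi-synchronizing.
\end{Theorem}

\begin{proof}
Let $\alpha\in P$. By \eqref{E:conj}, we have $\alpha^{-1}B\alpha\le B$ if and only if
\begin{equation}\label{E:ae}
\text{for each } g\in B,\qquad \alpha_{vg}=\alpha_v
\ \text{ for almost all round } v.
\end{equation}
It suffices to show that \eqref{E:ae} holds exactly when $\alpha$ is synchronizing.

Assume \eqref{E:ae}. A \emph{prefix} is a word $jy$ with $j\in\Z/k\Z$ and
$y\in X^*$. Let $\pi,\pi'$ be prefixes and let $x\in X$. Write $\pi x=vu$ and
$\pi'x=v'u'$, with $v,v'$ round vertices and $u,u'\in\{L,R\}^*$. The words $u,u'$
are both empty or both nonempty. So there is $t\in T$ with $(uy)t=u'y$ for all
$y\in\{L,R\}^*$. Let $g$ be given by Lemma~\ref{L:extend} for $v$, $v'$ and $t$.
It sends $(v,uy)$ to $(v',u'y)$, and has trivial local actions at these vertices
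and all their descendants. Hence $(\pi xw)g=\pi'xw$ for all nonempty
$w\in\Sigma^*$.

Since $X$ is finite, \eqref{E:ae} now gives $\alpha_{\pi w}=\alpha_{\pi'w}$ for
almost all nonempty $w\in\Sigma^*$. Apply this with $\pi'=0$ and with $\pi$
ranging over the prefixes $j$ and $0x$. We obtain $K\ge1$ such that
\[
\alpha_{jw}=\alpha_{0w}=\alpha_{0xw}
\qquad(j\in\Z/k\Z,\ x\in X,\ |w|\ge K).
\]
Deleting letters from the left one at a time shows that $\alpha$ is synchronizing
at level $K$.

Conversely, let $\alpha$ be synchronizing at level $K$ and let $g\in B$. Choose a
finite subtree $Y$ that contains $o$, $og^{-1}$ and every $x$ with $g_x\ne1$, and
that contains all neighbours of each of its pinch vertices. A round vertex
outside $Y$ has the form $v=yuiw$, where $y\in Y$ is round, $(y,u)\notin Y$,
$i\in I$ and $w\in\Sigma^*$. No descendant of $(y,u)$ lies in $Y$. So $(y,u)g$ is
a child of $yg$, and
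\[
vg=(yg)(ug_y)\,iw .
\]
There is a constant $c$ such that each of the finitely many elements $g_y$ alters
at most the first $c$ letters of a word. Thus $v$ and $vg$ have the same last $K$
letters once $|uiw|\ge K+c$, which is the case for almost all $v$. This proves
\eqref{E:ae}.
\end{proof}

\section{The group $\A_k$ is a subgroup of $\Aut(B_k)$}\label{S:A}

Take a new symbol $\infty_i$ for each $i\in I$, and let $\W$ be the set of words
$\infty_iw$ with $w\in\Sigma^*$. One may think of $\infty_i$ as a very long
syllable of index $i$.

\begin{Definition}\label{D:finitary}
A function $\phi$ on $\W$ is \emph{finitary} if there are $m\in\N$ and a finite
set $S\subset\Sigma$ such that:
\begin{enumerate}
\item[(a)] $\phi(zw)$ does not depend on $z\in\W$ when $w$ has $m$ syllables;
\item[(b)] $\phi(zaw)=\phi(\infty_{\iota(a)}w)$ for all $z\in\W$,
$a\in\Sigma\setminus S$ and $w\in\Sigma^*$.
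\end{enumerate}
\end{Definition}

A finitary function takes finitely many values. Moreover, if all syllables of $S$
have length less than $\ell$, then
\begin{equation}\label{E:suffix}
\phi(zw)\text{ depends only on the last }(m+1)\ell\text{ letters of }w,
\text{ when }|w|\ge(m+1)\ell.
\end{equation}
Indeed, if one of the last $m$ syllables of $w$ has length at least $\ell$, apply
(b) to the last such syllable. Otherwise apply (a).

A family of elements $g_z\in F$, $z\in\W$, defines a permutation $g$ of $\W$ by
\[
\infty_ig=\infty_i,\qquad (za)g=(zg)(ag_z).
\]
We call $z\mapsto g_z$ the \emph{rule} of $g$. Rules compose by
\eqref{E:cocycle}.

\begin{Definition}
Let $\A=\A_k$ be the set of these permutations $g$ for which both $g$ and
$g^{-1}$ have finitary rules.
\end{Definition}

By (a), each $g\in\A$ defines a sliding block code on left-infinite sequences of
syllables, which is an automorphism of the one-sided shift. By (b), this code
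determines $g$.

\begin{lemma}\label{L:compose}
If $g$ has a finitary rule and $\phi$ is finitary, then $z\mapsto\phi(zg)$ is
finitary. Hence $\A$ is a group.
\end{lemma}

\begin{proof}
Let $(m,S)$ and $(m',S')$ be as in Definition~\ref{D:finitary} for $\phi$ and for
the rule of $g$. If $w$ has $m+m'$ syllables, the last $m$ syllables of $(zw)g$ do
not depend on $z$. This gives (a).

Let $a$ lie outside $S'$ and outside the finitely many sets $Sg_z^{-1}$. Then
$(zaw)g=(zg)a'w'$, where $a'\notin S$, $\iota(a')=\iota(a)$, and
$(\infty_{\iota(a)}w)g=\infty_{\iota(a)}w'$. This gives (b). The last statement
follows from \eqref{E:cocycle}.
\end{proof}

For $g\in\A$, define $\bar g\in P$ by
\[
\bar g_{v_0}=1,\qquad
\bar g_{jw}=g_{\infty_jw}\quad(j\in I),\qquad
\bar g_{0aw}=g_{\infty_{\iota(a)}w}\quad(a\in\Sigma).
\]
Thus $\bar g$ fixes the round vertices at distance two from $v_0$, and acts below
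each of them as $g$ acts below the corresponding $\infty_i$.

The group $U_k$ acts on $\W$ as follows: $(\eta,\mu)$ multiplies all indices by
$\mu$, and exchanges $L$ with $R$ if $\eta=-1$. This action normalises $\A$.

\begin{proposition}\label{P:embed}
The map $g\mapsto\bar g$ is an embedding of $\A$ in $N\cap P$ that commutes with
conjugation by $U_k$. Its image meets $B$ trivially.
\end{proposition}

\begin{proof}
It is clear from the definition that the map is a homomorphism and commutes with
$U_k$. By (b) and \eqref{E:suffix},
\begin{equation}\label{E:bar}
\bar g_{jw}=g_{\infty_1w}\qquad\text{for all }j\in\Z/k\Z
\text{ and all sufficiently long }w.
\end{equation}
So $\bar g$ is synchronizing by \eqref{E:suffix}. The same holds for its inverse,
and $\bar g\in N$ by Theorem~\ref{T:sync}. Each $g_z$ is the local action of
$\bar g$ at infinitely many vertices $0aw$. So $\bar g\in B$ only if $g=1$.
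\end{proof}

We next define the generators. A \emph{finitary automaton} is a finite set $Q$
with transitions $q\mapsto q\cdot a$, $a\in\Sigma$, and with chosen states $q_i$,
$i\in I$, subject to two conditions. First, there is $m$ such that $q\cdot w$ does
not depend on $q$ when $w$ has $m$ syllables. Second, $q\cdot a=q_{\iota(a)}$ for
all $q$ and almost all $a$. The function $s(\infty_iw)=q_i\cdot w$ on $\W$ is then
finitary.

\begin{Definition}
Let $Q$ be a finitary automaton, and let $p\in Q$ and $\psi\in F$ satisfy
$p\cdot(a\psi)=p\cdot a$ for all $a\in\Sigma$. The \emph{simple} element
$\theta=\theta(Q,p,\psi)$ has the rule $\theta_z=\psi$ if $s(z)=p$, and
$\theta_z=1$ otherwise.
\end{Definition}

Induction on the number of syllables gives $s(z\theta)=s(z)$. Hence
$\theta^{-1}=\theta(Q,p,\psi^{-1})$, and $\theta\in\A$.

\section{$\Out(B_k)$}

A synchronizing element could, for all we know so far, depend on the last few
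letters of a long syllable. An element of $\A$ cannot. The next lemma is what
excludes such dependence when the inverse is also synchronizing.

\begin{lemma}\label{L:rigid}
Let $c$ be a function on $\{L,R\}^*$ such that, for $|u|\ge K$, the value $c(u)$
depends only on the last $K$ letters of $u$. Suppose that $c(u\psi)=c(u)$ for all
$u$, where $1\ne\psi\in F$. Then $c$ is constant on the words of length at least
$K$.
\end{lemma}

\begin{proof}
Suppose not. The \emph{type} of a word $u$ with $|u|\ge K$ is the function
$y\mapsto c(uy)$. It depends only on the last $K$ letters of $u$, and there are at
least two types.

\emph{Step 1: words of length greater than $K$ with the same type end in the same
letter.} For words of length at least $K$, write $u\approx_ju'$ if $uy$ and $u'y$
have the same type for every $y$ of length $j$. These equivalence relations grow
with $j$. The relation $\approx_K$ has a single class, while $\approx_0$ does not.
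Let $j$ be largest such that $\approx_j$ has more than one class. Then all the
words $uL$ with $|u|\ge K$ lie in one class of $\approx_j$, and so do all the
words $uR$. Every word of length at least $K$ has the type of one of these words.
So the two classes are different, which proves the claim.

Call an interval \emph{short} if its length is less than $2^{-K}$.

\emph{Step 2: if $h$ is a power of $\psi$, and $[u]$ and $[u]h$ are short, then
$[u]h=[u']$ for a word $u'$ with the same last letter as $u$.} Divide $[u]$ into
as few standard dyadic intervals as possible, each mapped by $h$ affinely onto a
standard dyadic interval. Since $h$ preserves $c$, the words of a piece and of
its image have the same type, and hence the same last letter.

If there is more than one piece, then two of the pieces are the halves $[yL]$ and
$[yR]$ of one interval. Their images are adjacent intervals $[y'L]$ and $[y''R]$.
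The standard dyadic intervals that begin at the midpoint of $[y']$ are the
intervals $[y'RL^e]$, $e\ge0$, so $y''=y'$. Then $h$ maps $[y]$ affinely onto
$[y']$, contrary to minimality.

\emph{Step 3.} Let $x_0$ be the infimum of the points moved by $\psi$, which is a
dyadic rational, and let $x_1$ be the next fixed point of $\psi$. Replacing $\psi$
by its inverse if necessary, we may assume that $x\psi>x$ on $(x_0,x_1)$. Then
$\psi$ has slope $2^e>1$ just to the right of $x_0$, and slope less than $1$ just
to the left of $x_1$.

For large $j$, the interval $J_j=[x_0+2^{-j},\,x_0+2^{1-j}]$ is short, is of the
form $[yR]$, and satisfies $J_{j+e}\psi=J_j$. Fix such a $j$. Choose a power $h$ of
$\psi$ that carries $J_{j+e}\cup\dots\cup J_j$ into a short left neighbourhood of
$x_1$ on which $\psi$ is affine. Then $J_jh=(J_{j+e}h)\psi$ is shorter than
$J_{j+e}h$.

On the other hand, Step 2 shows that $J_{j+e}h,\dots,J_jh$ are consecutive
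intervals of the form $[yR]$. If $[y'R]$ begins where $[yR]$ ends, then the
midpoint of $[y']$ is an endpoint of $[y]$, and so $|y'|<|y|$. The lengths of
these intervals therefore increase from left to right. This is a contradiction.
\end{proof}

\begin{Theorem}\label{T:decompose}
For each $\alpha\in N\cap P$ there are simple elements $\theta_1,\dots,\theta_l$
with $\alpha\bar\theta_1\cdots\bar\theta_l\in B$.
\end{Theorem}

\begin{proof}
The \emph{section} $\alpha|_v$ at a round vertex $v$ is the automorphism of the
rooted tree $\Sigma^*$ with local action $\alpha_{vw}$ at $w$. For a section $q$,
let $f_q\in F$ be its local action at the empty word, and let $q\cdot w$ be its
own section at $w$. Let the \emph{core} $Q$ of $\alpha$ be the set of sections that
occur at infinitely many vertices.

By Theorem~\ref{T:sync}, both $\alpha$ and $\alpha^{-1}$ are synchronizing at some
level $K$. So $Q$ is the finite set of sections $\alpha|_{jw}$ with $|w|\ge K$.
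For $q\in Q$ and $|w|\ge K$, the section $q\cdot w$ depends only on the last $K$
letters of $w$.

Since $\alpha^{-1}|_{v\alpha}=(\alpha|_v)^{-1}$, the core of $\alpha^{-1}$ is
$\{q^{-1}:q\in Q\}$. We transfer its transitions to $Q$ by setting
\[
q*b=q\cdot(bf_q^{-1})\qquad(b\in\Sigma),
\]
so that $q^{-1}\cdot b=(q*b)^{-1}$, and we extend $*$ to words. As $\alpha^{-1}$ is
synchronizing, $q*w$ depends only on the last $K$ letters of $w$ when $|w|\ge K$.
For the same reason,
\begin{equation}\label{E:output}
\alpha|_v=q*w\quad\text{for every }q\in Q,
\text{ whenever }v\alpha=jw\text{ with }|w|\ge K.
\end{equation}

We argue by induction on $|Q|$. If $Q=\{q\}$, then $\alpha_v=f_q$ for almost all
$v$. Let $\theta$ be the simple element given by the one-state automaton and
$f_q^{-1}$. Then $\alpha\bar\theta\in B$.

Suppose that $|Q|\ge2$. Take distinct $p_0,q_0\in Q$, and a word $w$ with as many
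syllables as possible such that $p=p_0\cdot w$ and $q=q_0\cdot w$ are distinct.
Then $p\cdot a=q\cdot a$ for every syllable $a$. Hence $f_p\ne f_q$, and
$\psi=f_p^{-1}f_q$ is nontrivial.

For $r,r'\in Q$, write $r\equiv_dr'$ if $r*w=r'*w$ for every $w$ with $d$
syllables. These equivalence relations grow with $d$ and are compatible with the
transitions $*$. The relation $\equiv_K$ has a single class. Let $d$ be largest
such that $p\not\equiv_dq$, and let $\bar Q=Q/{\equiv_d}$, with the transitions
induced by $*$. Write $\bar r$ for the class of $r$. Since $p\equiv_{d+1}q$, every
syllable $b$ satisfies
\begin{equation}\label{E:invariant}
p*b=p\cdot(bf_p^{-1})=q\cdot(bf_p^{-1})=q*(b\psi)\equiv_d p*(b\psi).
\end{equation}

Fix $i\in I$. By \eqref{E:invariant}, Lemma~\ref{L:rigid} applies to the function
$u\mapsto\bar p*(ui)$. So this function takes a single value $\bar r_i$ on the
words of length at least $K$. For such words, $\bar r*(ui)$ does not depend on
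$\bar r$. Hence $\bar Q$, with the states $\bar r_i$, is a finitary automaton, and
\eqref{E:invariant} allows us to form $\theta=\theta(\bar Q,\bar p,\psi)$.

Put $\beta=\alpha\bar\theta\in N\cap P$. For $r\in Q$, let $f'_r=f_r\psi$ if
$r\equiv_dp$, and let $f'_r=f_r$ otherwise. By \eqref{E:bar} and \eqref{E:output},
for almost all $v$ the local action $\bar\theta_{v\alpha}$ is $\psi$ if
$\alpha|_v\equiv_dp$, and is $1$ otherwise. So $\beta_v=f'_{\alpha|_v}$ for almost
all $v$.

It follows that, for almost all $v$, the section $\beta|_v$ has local action
$f'_{r\cdot w}$ at each $w\in\Sigma^*$, where $r=\alpha|_v\in Q$. This section
depends only on $r$. It is the same for $r=p$ and $r=q$, because
$f'_p=f_p\psi=f_q=f'_q$ and $p\cdot w=q\cdot w$ for nonempty $w$. The core of
$\beta$ is therefore smaller than $Q$, and the induction hypothesis applies to
$\beta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:structure} and~\ref{T:simple}]
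Let $\bar\A$ be the image of $\A$ in $N$. By Lemma~\ref{L:reduce} and
Theorem~\ref{T:decompose} we have $N^+=B\bar\A$. By Proposition~\ref{P:embed},
$B\cap\bar\A=1$ and $U_k$ normalises $\bar\A$. Hence
$N=B\rtimes(\bar\A\rtimes U_k)$. Theorem~\ref{T:structure} now follows from
Proposition~\ref{P:spatial}.

If $g\in\A$, Theorem~\ref{T:decompose} gives simple elements with
$\bar g\bar\theta_1\cdots\bar\theta_l\in B\cap\bar\A=1$. Since the inverse of a
simple element is simple, $g$ is a product of simple elements.
\end{proof}

\section{The groups $\Aut(B_k)$ and $\Out(B_k)$ are not finitely
generated}\label{S:notfg}

Let $M$ be the abelian group of finitary functions $\W\to\Z$. By
Lemma~\ref{L:compose}, $\A$ acts on $M$ on the left by $(g\phi)(z)=\phi(zg)$. The
usual transfer operator of a shift sums a function over all extensions of a word
by one symbol. Our alphabet is infinite, so we subtract the value at infinity
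from each term:
\[
(\Delta\phi)(z)=\sum_{a\in\Sigma}
\bigl(\phi(za)-\phi(\infty_{\iota(a)})\bigr).
\]
The sum is finite by Definition~\ref{D:finitary}(b).

\begin{lemma}\label{L:transfer}
The operator $\Delta$ maps $M$ to itself and commutes with $\A$. For each
$\phi\in M$ we have $\Delta^l\phi=0$ for all large $l$.
\end{lemma}

\begin{proof}
Let $\phi$ be finitary with data $(m,S)$. If $m\ge1$, then $\Delta\phi$ is
finitary with data $(m-1,S)$. If $m=0$, then $\phi$ is constant and
$\Delta\phi=0$. So $\Delta M\subseteq M$ and $\Delta^{m+1}\phi=0$.

Let $g\in\A$. It fixes each $\infty_i$, and $a\mapsto ag_z$ is a permutation of
$\Sigma$ that preserves indices. Therefore
\[
\bigl(\Delta(g\phi)\bigr)(z)
=\sum_{a\in\Sigma}\Bigl(\phi\bigl((zg)(ag_z)\bigr)
-\phi(\infty_{\iota(a)})\Bigr)
=(\Delta\phi)(zg).\qedhere
\]
\end{proof}

For $f\in F$, let $\lambda(f)$ be the sum of the base-$2$ logarithms of the slopes
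of $f$ at $0$ and at $1$. This is a homomorphism $F\to\Z$, and it is invariant
under conjugation by $x\mapsto1-x$. For $g\in\A$ and $l\ge0$, define
\[
\sigma_g(z)=\lambda(g_z),\qquad
\chi_l(g)=\sum_{i\in I}(\Delta^l\sigma_g)(\infty_i).
\]
The function $\sigma_g$ lies in $M$, because the rule of $g$ is finitary.

\begin{proposition}\label{P:chi}
The map $\chi=(\chi_0,\chi_1,\dots)$ is a homomorphism
$\A\to\bigoplus_{l\ge0}\Z$, invariant under conjugation by $U_k$.
\end{proposition}

\begin{proof}
By \eqref{E:cocycle} we have $\sigma_{gh}=\sigma_g+g\sigma_h$. By
Lemma~\ref{L:transfer},
\[
\Delta^l\sigma_{gh}=\Delta^l\sigma_g+g(\Delta^l\sigma_h).
\]
Evaluating at the points $\infty_i$, which $g$ fixes, gives
$\chi_l(gh)=\chi_l(g)+\chi_l(h)$. The same lemma shows that $\chi_l(g)=0$ for large
$l$.

For $\rho\in U_k$ we have $\sigma_{\rho^{-1}g\rho}(z\rho)=\sigma_g(z)$. Composition
with $\rho$ commutes with $\Delta$, and $\rho$ permutes the points $\infty_i$.
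Hence $\chi(\rho^{-1}g\rho)=\chi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:infinite}]
By Proposition~\ref{P:chi}, $\chi$ extends to a homomorphism on
$\Out(B)=\A\rtimes U_k$ that vanishes on $U_k$. Subgroups of free abelian groups
are free abelian, so it suffices to show that the image has infinite rank.

Let $a$ be the syllable of index $1$ whose dyadic part is $\frac12$. Choose
$\psi\in F$ fixing $\frac12$ with $\lambda(\psi)=1$. For $m\ge0$, let $Q_m$ be the
finitary automaton with states $0,\dots,m$, with $q_i=0$ for all $i$, and with
transitions
\[
q\cdot a=\min(q+1,m),\qquad q\cdot b=0\quad(b\ne a).
\]
Since $\psi$ fixes $a$, it preserves the transitions. So we may form
$\theta_m=\theta(Q_m,m,\psi)$. This element applies $\psi$ to every syllable that
is immediately preceded by $a^m$.

The function $\sigma_{\theta_m}$ is the indicator function $e_m$ of the words
ending in $a^m$. We have $e_0=1$ and $\Delta e_0=0$. For $m\ge1$ we have
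$e_m(\infty_i)=0$ and $\Delta e_m=e_{m-1}$. Therefore
\[
\chi_l(\theta_m)=
\begin{cases}k-1&\text{if }l=m,\\ 0&\text{if }l\ne m.\end{cases}
\]
The elements $\chi(\theta_m)$, $m\ge0$, are linearly independent, as required.
\end{proof}

\begin{Question}
What is the full abelianisation of $\A_k$?
\end{Question}

\section{Further properties of $\A_k$ and the $R_\infty$ property for $B_k$}

The three propositions of this section make up Theorem~\ref{T:further}. A group
is \emph{locally indicable} if each of its nontrivial finitely generated
subgroups maps onto $\Z$.

\begin{proposition}
The group $\A$ is locally indicable. Every finite subgroup of $\Out(B)$ embeds in
$U_k$.
\end{proposition}

\begin{proof}
Let $H\le\A$ be nontrivial and finitely generated. Choose $z\in\W$ with as few
syllables as possible such that $h_z\ne1$ for some $h\in H$. Then $H$ fixes $z$,
so $h\mapsto h_z$ is a homomorphism onto a nontrivial finitely generated subgroup
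of $F$. Let $x$ be the infimum of the points moved by this subgroup. The logarithm
of the slope just to the right of $x$ is a nontrivial homomorphism to $\Z$. Thus
$\A$ is locally indicable. In particular it is torsion-free, which gives the
second statement.
\end{proof}

We now return to the groups $T_{n,r}$. The local action of a homeomorphism of
Cantor space at a finite word $y$ is the map it induces on the cone at $y$, after
$y$ is deleted from the input and the longest common prefix is deleted from the
output. The homeomorphism is synchronizing if this map depends only on a bounded
suffix of $y$, for all long $y$. By \cite[Theorem~1.1]{Ol}, an order-preserving
homeomorphism of $r$ copies of $n$-ary Cantor space normalises $T_{n,r}$ if it and
its inverse are synchronizing, and the normaliser is $\Aut(T_{n,r})$.

\begin{proposition}
For $1\le r\le k$, the group $\A_k$ embeds in $\Out(T_{k+1,r})$.
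\end{proposition}

\begin{proof}
Order $X$ by $L<1<\dots<k-1<R$. A point of $X^\omega$ is either an infinite string
of syllables, or has the form $w\xi$ with $w\in\Sigma^*$ and
$\xi\in\{L,R\}^\omega$. Let $g\in\A$ act on strings of syllables as it acts after
$\infty_1$. On a point $w\xi$, let it act in this way on $w$, and by
$g_{\infty_1w}\in F$ on $\xi$. This defines an action $g\mapsto\hat g$ of $\A$ on
$X^\omega$. It preserves the lexicographic order, because $F$ preserves the order
of $[0,1]$, and so it is an action by homeomorphisms.

Consider the local action of $\hat g$ at a word $wu$, with $w\in\Sigma^*$ and
$u\in\{L,R\}^*$. If $u$ is long, then $g_{\infty_1w}$ is affine on $[u]$, and
Definition~\ref{D:finitary}(b) shows that the local action is independent of $w$
and $u$. If $u$ has bounded length, the local action is determined by $u$ and a
bounded suffix of $w$, by \eqref{E:suffix}. So $\hat g$ is synchronizing, and so
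is its inverse.

Acting by $\hat g$ on each of $r$ copies of $X^\omega$ therefore gives a
homomorphism $\A\to\Aut(T_{k+1,r})$. If the image of $g$ lies in $T_{k+1,r}$, its
local actions at all long words are trivial. Then $g_{\infty_1w}=1$ for all long
$w$, and $g=1$ by Definition~\ref{D:finitary}(b).
\end{proof}

The homomorphisms $\chi_l$ rely on the fact that $\A$ preserves the number of
syllables in a word. We have no substitute for this in the whole of
$\Out(T_{n,r})$, and the following question remains.

\begin{Question}\label{Q:Tnr}
Is $\Out(T_{n,r})$ finitely generated for $n\ge3$?
\end{Question}

Finally, a group $G$ has the \emph{$R_\infty$ property} if, for each
$\varphi\in\Aut(G)$, the relation $x\sim h^{-1}x(h\varphi)$ on $G$ has infinitely
many classes.

\begin{proposition}
The group $B_k$ has the $R_\infty$ property.
\end{proposition}

\begin{proof}
Let $\varphi$ be conjugation by $\alpha\in N$. The map $x\mapsto x\alpha^{-1}$
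identifies the classes of the relation with the orbits of $B$ acting by
conjugation on the coset $B\alpha^{-1}$. It suffices to find elements of this
coset with arbitrarily large translation length on $\Tr$.

Let $v\ne v_0$ be a round vertex. By Lemma~\ref{L:extend}, the coset contains an
element $\gamma$ with $v_0\gamma=v$. After multiplying by an element of
$\Stab(v)$, we may assume that $\gamma$ does not send the first edge of the path
from $v_0$ to $v$ onto its last edge. The translates of this path by the powers of
$\gamma$ then form a line. So the translation length of $\gamma$ is the distance
from $v_0$ to $v$, which can be arbitrarily large.
\end{proof}

\end{document}
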